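\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\eps}{\varepsilon}

\title{Dirichlet Mean Identities Without Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
James showed that two operations, beta scaling and exponential
tilting, carry Dirichlet means to Dirichlet means, and he obtained
explicit densities for the beta scaled means. These densities rest
on a formula of Cifarelli and Regazzini, which is proved by inverting
a Cauchy--Stieltjes transform. We give a self-contained proof of
James's theorems, that formula included, which uses no complex
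variables and no inversion or uniqueness theorem for transforms. The
one tool is the rescaling of a gamma variable. Weighting the Dirichlet
process by $1+cx$ gives the tilting theorem. Weighting it by $|x-t|$
reduces the density of the mean at $t$ to the value of a beta density
at $1/2$.
\end{abstract}

\section{Introduction}
This note gives an elementary proof of the main results of
James~\cite{James}, namely the beta scaling identity (Theorem~2.1
there), the density of a beta scaled Dirichlet mean (Theorem~2.2) and
the exponential tilting identity (Theorem~3.1). They are proved below
under the same numbers and in full generality. The analytic depth lies
in Theorem~2.2, whose proof in~\cite{James} is short because it quotes
the density formula of Cifarelli and Regazzini~\cite{CR}. We do not
quote that formula. We derive it from a change of variables which also
gives Theorem~3.1. Notation and earlier work are discussed next, and
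Section~\ref{sec:outline} says what is new.

\subsection{Background and motivation}
Let $X\geq0$ have law $F_X$; we use the same symbol for its cdf.
Write $G_a$ for a gamma$(a,1)$ variable and $\beta_{a,b}$ for a
beta$(a,b)$ variable, with $G_0=0$ and $\beta_{a,0}=1$. For a measure
$\mu$, write $\mu(h)=\int h\,d\mu$. A gamma process $\gamma$ with shape
$\theta F_X$, $\theta>0$, is a random measure whose masses on disjoint
sets are independent, with $\gamma(C)\eqd G_{\theta F_X(C)}$. It
factors as
\begin{equation}\label{factor}
\gamma=G_\theta P ,
\end{equation}
where the total mass $G_\theta$ is independent of the random
probability measure $P$, the Dirichlet process with parameters
$(\theta,F_X)$; see~\cite{Ferguson}. The Dirichlet mean is
\[
M_\theta(F_X)=\int x\,P(dx),
\]
and the law of $\int x\,\gamma(dx)=G_\theta M_\theta(F_X)$ is the
generalized gamma convolution GGC$(\theta,F_X)$. As in~\cite{James},
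we assume throughout that
\[
\psi_{F_X}(c)=\E[\log(1+cX)]<\infty\qquad(c>0).
\]
This is the usual condition for the mean to be finite; see
Remark~\ref{rem:finite}. In distributional identities, the factors of
a product are independent.

Cifarelli and Regazzini~\cite{CR} found the law of $M_\theta(F_X)$
from its Cauchy--Stieltjes transform. The computation of the transform
was simplified by Diaconis and Kemperman~\cite{DK} and by Tsilevich,
Vershik and Yor~\cite{TVY}. More direct derivations of the law were
given by Regazzini, Guglielmi and Di Nunno~\cite{RGD} and by Lijoi and
Regazzini~\cite{LR}. Pitman~\cite{Pitman} traces the subject back to
von Neumann and Watson, and Dolera and Favaro~\cite{DF} give a recent
account. All the derivations of the density for general $F_X$ that we
know pass through an inversion formula. The shortest, for $\theta=1$,
computes the transform, continues it to the upper half plane, finds its
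boundary values, applies Stieltjes inversion, and rules out a singular
part.

\subsection{Outline and summary of results}\label{sec:outline}
Section~\ref{sec:prelim} proves the change of variables,
Lemma~\ref{lem}. This is a form of the known quasi-invariance of the
gamma and Dirichlet processes, due to Tsilevich, Vershik and
Yor~\cite{TVY} and Handa~\cite{Handa}; see also
\cite[Section~2.2]{FX} and \cite[Proposition~3.1]{LW}.

Section~\ref{sec:beta} treats beta scaling. Theorem~\ref{thm:beta}
follows by adding an atom at $0$. We claim no novelty for this
argument: it is a case of \cite[Lemma~1]{EG}, as the published version
of~\cite{James} points out, and it appears in
\cite[Section~1.4.d]{JRY}. The step we believe to be new is the proof
of Proposition~\ref{prop:one}, which gives Theorem~\ref{thm:density}.
It applies the lemma with the weight $|x-t|$, and replaces the whole
inversion procedure by a two-sided bound and dominated convergence.
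Absolute continuity comes out together with the formula. The smoothing
device is in the spirit of Kac's counting formula~\cite{Kac} and
Geary's formula for the density of a ratio~\cite{Geary}.

In Section~\ref{sec:tilt} the weight $1+cx$ gives
Theorem~\ref{thm:tilt} directly at the level of the means. Thus no
gamma mixture has to be recognized and no gamma factor has to be
cancelled. The connection of this theorem with~\cite{LW} was already
noted in~\cite{James}. Section~\ref{sec:ex} works out one example. The
further applications in \cite[Sections~4 and~5]{James} take the three
theorems as input, and we do not repeat them.

\subsection{Preliminaries}\label{sec:prelim}
For a law $F$ on $[0,\infty)$ with $\int\log(1+x)F(dx)<\infty$, put
\[
\Phi_F(t)=\int\log|x-t|\,F(dx).
\]
This integral converges absolutely for Lebesgue almost every real $t$.
Indeed, $\log^+|x-t|\leq\log(1+x)+\log(1+|t|)$, while
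$\int\log^-|x-t|\,dt=2$ for every $x$, so Tonelli's theorem applies.
Such a $t$ is not an atom of $F$, so our $\Phi_F$ agrees almost
everywhere with that of~\cite{James}.

The substitution $u=rg$ in the gamma integral gives, for $a,r>0$ and
bounded Borel $\varphi$,
\begin{equation}\label{scale}
\E\big[e^{(1-r)G_a}\varphi(rG_a)\big]=r^{-a}\,\E[\varphi(G_a)].
\end{equation}
The lemma is the same identity for the Dirichlet process.

\begin{lem}\label{lem}
Let $P$ be a Dirichlet process with parameters $(\theta,F)$. Let
$h\geq0$ be Borel, with $F(|\log h|)<\infty$ and $P(h)<\infty$ almost
surely. Then, for bounded Borel functions $f$ and $\varphi$,
\begin{equation}\label{key}
\E\left[P(h)^{-\theta}\,\varphi\!\left(\frac{P(hf)}{P(h)}\right)\right]
=e^{-\theta F(\log h)}\,\E[\varphi(P(f))].
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $f$ and $h$ are constant on the cells $C_i$ of a
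finite partition, with $h=h_i>0$ on $C_i$. Applying~\eqref{scale} with
$r=h_i$ to each of the independent variables $\gamma(C_i)$ gives
\[
\E\left[e^{\gamma(1)-\gamma(h)}
\varphi\!\left(\frac{\gamma(hf)}{\gamma(h)}\right)\right]
=\prod_i h_i^{-\theta F(C_i)}\;
\E\left[\varphi\!\left(\frac{\gamma(f)}{\gamma(1)}\right)\right].
\]
By~\eqref{factor} this is~\eqref{key}, since
$\E[e^{(1-P(h))G_\theta}\mid P]=P(h)^{-\theta}$.

In general it suffices to treat continuous $\varphi$, because these
determine finite measures. Uniform approximation by simple functions
gives~\eqref{key} for all bounded $f$ when $h$ is bounded away from
$0$ and $\infty$. Apply this to $\min(h,n)+\delta$. Let $n\to\infty$,
using bounded convergence, and then let $\delta\downarrow0$. For
$\varphi=1$ the last limit is monotone and shows that
$\E[P(h)^{-\theta}]<\infty$. For other $\varphi$ it is therefore
dominated. On the right side both limits are monotone.
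\end{proof}

\begin{rem}\label{rem:finite}
Take $\varphi=1$ and $h=1+c\min(x,n)$, and let $n\to\infty$. This gives
$\E[(1+cM_\theta(F_X))^{-\theta}]=e^{-\theta\psi_{F_X}(c)}$. Letting
$c\downarrow0$ confirms that $M_\theta(F_X)<\infty$ almost surely.
\end{rem}

\section{Beta Scaling}\label{sec:beta}
For $0<\sigma\leq1$, let $Y_\sigma$ be a Bernoulli$(\sigma)$ variable
independent of $X$, so that
\begin{equation}\label{thin}
F_{XY_\sigma}=\sigma F_X+(1-\sigma)\delta_0 .
\end{equation}

\begin{thm}\label{thm:beta}
For $\theta>0$ and $0<\sigma\leq1$:
\begin{enumerate}
\item[(i)] $\beta_{\theta\sigma,\theta(1-\sigma)}M_{\theta\sigma}(F_X)
\eqd M_\theta(F_{XY_\sigma})$;
\item[(ii)] $M_\theta(F_{Y_\sigma})M_{\theta\sigma}(F_X)
\eqd M_\theta(F_{XY_\sigma})$;
\item[(iii)] $G_{\theta\sigma}M_{\theta\sigma}(F_X)
\eqd G_\theta M_\theta(F_{XY_\sigma})$;
\item[(iv)] $\mathrm{GGC}(\theta\sigma,F_X)
=\mathrm{GGC}(\theta,F_{XY_\sigma})$.
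\end{enumerate}
\end{thm}

\begin{proof}
Let $\gamma$ have shape $\theta\sigma F_X$ and total mass $G$, and let
$G'\eqd G_{\theta(1-\sigma)}$ be independent of $\gamma$.
By~\eqref{thin}, $\gamma+G'\delta_0$ is a gamma process with shape
$\theta F_{XY_\sigma}$. The new atom adds nothing to the integral of
$x$, so
\[
(G+G')\,M_\theta(F_{XY_\sigma})=G\,M_{\theta\sigma}(F_X).
\]
This is (iii) and (iv). Dividing by $G+G'$ gives (i), since
$M_{\theta\sigma}(F_X)$ is independent of $(G,G')$. The case $X=1$ of
(i) turns (i) into (ii).
\end{proof}

We now come to the formula of Cifarelli and Regazzini. The idea is to
estimate the density of the mean at $t$ with a window whose half-width
is proportional to $\int|x-t|\,P(dx)$. When $\theta=1$, the factor that
normalizes this window is exactly the weight in~\eqref{key}.

\begin{prop}\label{prop:one}
If $F$ is not a point mass and $\int\log(1+x)F(dx)<\infty$, then
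$M=M_1(F)$ has density
\[
\xi(t)=\frac1\pi\sin(\pi F(t))\,e^{-\Phi_F(t)}.
\]
\end{prop}

\begin{proof}
Let $D_t=\int|x-t|\,P(dx)$. Then $|D_t-D_s|\leq|t-s|$. Almost surely
$D_t>0$ for all $t$, since $0<P(C)<1$ almost surely when $0<F(C)<1$.
For $0<\eps\leq1/2$ set
\[
K_\eps(t)=\frac{\indic(|M-t|<\eps D_t)}{2\eps D_t}.
\]

Fix $t$ such that $\Phi_F(t)$ converges absolutely, and put $a=F(t)$.
Take $h(x)=|x-t|$ and $f(x)=1-2\,\indic(x\leq t)$ in Lemma~\ref{lem}.
Then $P(h)=D_t$ and $P(hf)=M-t$, so
\[
\E[K_\eps(t)]=e^{-\Phi_F(t)}\,\frac{\mathbb{P}(|P(f)|<\eps)}{2\eps}.
\]
If $0<a<1$, then $P(f)\eqd1-2\beta_{a,1-a}$. Since
$\Gamma(a)\Gamma(1-a)=\pi/\sin(\pi a)$, this variable has density
\[
\frac{\sin(\pi a)}{\pi}\cdot\frac{1}{(1-v)^{1-a}(1+v)^{a}},
\qquad -1<v<1 .
\]
For $|v|<\eps$ the last denominator lies between $1-\eps$ and $1+\eps$.
Hence
\begin{equation}\label{sandwich}
(1-\eps)\,\E[K_\eps(t)]\;\leq\;\xi(t)\;\leq\;(1+\eps)\,\E[K_\eps(t)].
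\end{equation}
If $a$ is $0$ or $1$, then $|P(f)|=1$ and all three terms vanish. So
\eqref{sandwich} holds for almost every real $t$.

Now let $g:\mathbb{R}\to[0,1]$ be continuous. Substituting
$t=M+\eps u$,
\[
\E\int g(t)K_\eps(t)\,dt
=\E\int g(M+\eps u)\,
\frac{\indic(|u|<D_{M+\eps u})}{2D_{M+\eps u}}\,du .
\]
As $\eps\downarrow0$, the integrand on the right tends to
$g(M)\indic(|u|<D_M)/(2D_M)$ for $|u|\neq D_M$. Where the integrand is
not zero we have $|D_{M+\eps u}-D_M|\leq\eps|u|\leq D_{M+\eps u}/2$,
and so $\frac23D_M\leq D_{M+\eps u}\leq2D_M$. It is therefore at most
$\indic(|u|<2D_M)/D_M$, whose integral in $u$ is $4$. By dominated
convergence,
\[
\E\int g(t)K_\eps(t)\,dt\longrightarrow\E[g(M)].
\]
Multiply~\eqref{sandwich} by $g(t)$, integrate in $t$ and let
$\eps\downarrow0$. The result is $\int g(t)\xi(t)\,dt=\E[g(M)]$.
\end{proof}

Thus the sine in the formula is the normalizing constant of a beta
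law, and the exponential is the Jacobian of a rescaling. James's
density theorem follows by substitution.

\begin{thm}\label{thm:density}
Let $0<\sigma\leq1$ and suppose that $XY_\sigma$ is not almost surely
constant. Then
$M_1(F_{XY_\sigma})\eqd\beta_{\sigma,1-\sigma}M_\sigma(F_X)$ has
density
\begin{equation}\label{betadens}
\xi_{F_{XY_\sigma}}(x)=\frac{x^{\sigma-1}}{\pi}
\sin\big(\pi F_{XY_\sigma}(x)\big)\,e^{-\sigma\Phi_{F_X}(x)},
\qquad x>0,
\end{equation}
where $\sin(\pi F_{XY_\sigma}(x))=\sin(\pi\sigma[1-F_X(x)])$.
Moreover, $G_\sigma M_\sigma(F_X)\eqd G_1M_1(F_{XY_\sigma})$ has
density
\begin{equation}\label{mix}
g_{\sigma,F_X}(x)=\frac1\pi\int_0^\infty e^{-x/y}\,y^{\sigma-2}
\sin\big(\pi F_{XY_\sigma}(y)\big)\,e^{-\sigma\Phi_{F_X}(y)}\,dy,
\qquad x>0.
\end{equation}
\end{thm}

\begin{proof}
The identities in law are Theorem~\ref{thm:beta} with $\theta=1$.
By~\eqref{thin}, for $x>0$,
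\[
F_{XY_\sigma}(x)=1-\sigma[1-F_X(x)],\qquad
\Phi_{F_{XY_\sigma}}(x)=\sigma\Phi_{F_X}(x)+(1-\sigma)\log x .
\]
So Proposition~\ref{prop:one} gives~\eqref{betadens}. Integrating the
density $y^{-1}e^{-x/y}$ of $yG_1$ against~\eqref{betadens}
gives~\eqref{mix}.
\end{proof}

\begin{rem}
The hypothesis on $XY_\sigma$ is implicit in~\cite{James}. It is
necessary, since otherwise $M_1(F_{XY_\sigma})$ is constant. Nothing
else is required: $F_X$ may have atoms, a singular part or unbounded
support.
\end{rem}

\begin{rem}
A subordinator with Laplace exponent $\theta\psi_{F_X}$ has a
GGC$(\theta|C|,F_X)$ increment over an interval $C$, by
Remark~\ref{rem:finite}. So for non-constant $X$ its increments over
disjoint intervals $C_i$ with $0<\theta|C_i|\leq1$ have joint density
$\prod_i g_{\theta|C_i|,F_X}(x_i)$, as in
\cite[Proposition~2.1]{James}.
\end{rem}

\section{Exponential Tilting/Esscher Transform}\label{sec:tilt}
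Fix $\theta,c>0$. Put $A_c=cX/(1+cX)$ and
$T_\theta=G_\theta M_\theta(F_X)$. The tilted variable
$\tilde T_{\theta,c}$ is defined by
\begin{equation}\label{tiltdef}
\E[\varphi(\tilde T_{\theta,c})]
=e^{\theta\psi_{F_X}(c)}\,\E\big[e^{-cT_\theta}\varphi(cT_\theta)\big],
\end{equation}
which is a probability law by Remark~\ref{rem:finite}. If $T_\theta$
has density $g_{\theta,F_X}$, this says that $\tilde T_{\theta,c}$ has
density $e^{\theta\psi_{F_X}(c)}e^{-t}c^{-1}g_{\theta,F_X}(t/c)$, which
is the definition used in~\cite{James}. We write $\xi_{\theta F}$ for
the density of $M_\theta(F)$.

\begin{thm}\label{thm:tilt}
The variable $\tilde T_{\theta,c}$ is $\mathrm{GGC}(\theta,F_{A_c})$,
that is, $\tilde T_{\theta,c}\eqd G_\theta M_\theta(F_{A_c})$. If one
of $M_\theta(F_X)$ and $M_\theta(F_{A_c})$ has a density, then so does
the other, and:
\begin{enumerate}
\item[(i)] for $0<y<1$,
\[
\xi_{\theta F_{A_c}}(y)=\frac1c\,e^{\theta\psi_{F_X}(c)}
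(1-y)^{\theta-2}\,\xi_{\theta F_X}\!\left(\frac{y}{c(1-y)}\right);
\]
\item[(ii)] for $x>0$,
\[
\xi_{\theta F_X}(x)=c\,e^{-\theta\psi_{F_X}(c)}(1+cx)^{\theta-2}\,
\xi_{\theta F_{A_c}}\!\left(\frac{cx}{1+cx}\right).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $M=M_\theta(F_X)$ and $N=cM/(1+cM)$. Take $h(x)=1+cx$ and
$f(x)=cx/(1+cx)$ in Lemma~\ref{lem}. The image of $P$ under $f$ is a
Dirichlet process with parameters $(\theta,F_{A_c})$, so
\begin{equation}\label{tiltmean}
e^{\theta\psi_{F_X}(c)}\,\E\big[(1+cM)^{-\theta}\varphi(N)\big]
=\E\big[\varphi(M_\theta(F_{A_c}))\big].
\end{equation}
The assertions about densities follow from the substitution
$y=cx/(1+cx)$, for which $1+cx=(1-y)^{-1}$ and
$dx=c^{-1}(1-y)^{-2}dy$. Finally, condition on $M$ and
use~\eqref{scale} with $r=1+cM$ to get
\[
\E\big[e^{-cMG_\theta}\varphi(cMG_\theta)\big]
=\E\big[(1+cM)^{-\theta}\varphi(NG_\theta)\big].
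\]
By~\eqref{tiltdef} and~\eqref{tiltmean}, this means that
$\tilde T_{\theta,c}\eqd G_\theta M_\theta(F_{A_c})$.
\end{proof}

Statement (ii) of \cite[Theorem~3.1]{James} is the case $c=1$ of (ii)
above.

\section{An Example}\label{sec:ex}
We finish by checking the formulae against \cite[Section~4.1]{James}.
For $U$ uniform on $[0,1]$ and $0<y<1$, direct integration gives
$\Phi_{F_U}(y)=y\log y+(1-y)\log(1-y)-1$. By
Theorem~\ref{thm:density}, $\beta_{\sigma,1-\sigma}M_\sigma(F_U)$ has
density
\[
\frac{e^\sigma}{\pi}\sin(\pi\sigma(1-y))\,
y^{\sigma(1-y)-1}(1-y)^{-\sigma(1-y)},\qquad 0<y<1.
\]
For $\sigma=1$ this is the density of Diaconis and
Kemperman~\cite{DK}. Now let $W=U/(1-U)$. Then
$WY_\sigma/(1+WY_\sigma)=UY_\sigma$ and
$\psi_{F_{WY_\sigma}}(1)=\sigma$. Theorem~\ref{thm:tilt}(ii) with
$\theta=c=1$ shows that $\beta_{\sigma,1-\sigma}M_\sigma(F_W)$ has
density
\[
\frac1\pi\sin\left(\frac{\pi\sigma}{1+x}\right)
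x^{\frac{\sigma}{1+x}-1},\qquad x>0.
\]
These are parts (ii) and (iv) of \cite[Proposition~4.2]{James}.

\end{document}
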